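\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Explosive solutions of a highly non-self-adjoint evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\setN}{\mathbf{N}}
\newcommand{\setR}{\mathbf{R}}
\newcommand{\setZ}{\mathbf{Z}}
\newcommand{\setC}{\mathbf{C}}
\newcommand{\setT}{\mathbf{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}[1]{\|#1\|_{\setZ}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\maketitle

\begin{abstract}
We study a linear model of a liquid film in a rotating cylinder, which depends on a parameter $\eps\in(0,2)$. Its normal modes are all neutrally stable, but it has been predicted to have solutions that explode in finite time. We prove that a solution which is continuous in time with values in $L^p$, $2\le p\le\infty$, can explode if and only if $\eps$ is irrational, and that it can then do so from real-analytic initial data. For almost every $\eps\in(0,1)$ we give elementary initial data for which we determine the time, rate and self-similar profile of the explosion.
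\end{abstract}

\section{Introduction}

Benilov, O'Brien and Sazonov \cite{bobs} proposed the equation
\begin{equation}\label{eq:bos}
\frac{\partial u}{\partial t}=Hu,\qquad
Hu=\eps\frac{\partial}{\partial\theta}\left(\sin\theta\,\frac{\partial u}{\partial\theta}\right)+\frac{\partial u}{\partial\theta},
\end{equation}
on the circle $\setT=\setR/2\pi\setZ$ as a model for disturbances of a viscous film inside a rotating cylinder. As an operator, $H$ is the closure in $L^2(\setT)$ of this expression on $C^2(\setT)$. Their formal and numerical analysis led to two conclusions. The first was that every normal mode is neutrally stable. The second, which they called explosive instability, was that some disturbances nevertheless become singular after a finite time. This paper is about the second conclusion.

The first is now well understood for $0<\eps<2$. Davies \cite{davies} proved that $H$ has compact resolvent. Weir \cite{weir1,weir2} proved that the eigenvalues of $-iH$ are real and grow quadratically, and Davies and Weir \cite{dw} proved that they converge to the integers as $\eps\to0$. Boulton, Levitin and Marletta \cite{blm} extended the reality of the eigenvalues to other coefficients. See \cite{cp,cv} for further spectral analysis.

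Much less has been established about the evolution. Chugunova, Karabash and Pyatkov \cite{ckp} proved that the eigenfunctions are complete but do not form a Riesz basis, that insufficiently smooth data admit no solution, and that solutions do not depend continuously on their data. Boulton, Marletta and Rule \cite{bmr} extended the non-existence and non-basis results to other coefficients. These theorems do not say whether a solution can exist for a while and then explode. We know of no earlier proof that this happens, or that it depends on the value of $\eps$.

We show that the answer is arithmetical. Consider solutions that are continuous in time with values in $L^p(\setT)$, where $2\le p<\infty$, or in $C(\setT)$. If $\eps$ is rational, none of them explodes. If $\eps$ is irrational, there are solutions with real-analytic initial data whose norm tends to infinity in finite time (Theorem \ref{thm:main}). For almost every $\eps\in(0,1)$ this happens for the single hump
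\[
u(\theta,0)=(1+2r\cos\theta+r^2)^{-\beta}
\]
with explicit $r$ and $\beta$. The solution then concentrates at $\theta=\pi$ in an asymptotically self-similar way, at a time and rate which we compute (Theorem \ref{thm:explicit}).

The reason is that the large eigenvalues of $-iH$ have the form $\kappa(n^2+n/\eps)+\kappa_0+O(1/n)$, while the eigenfunctions pile up at $\theta=\pi$. Near that point a solution behaves like a periodic Schr\"odinger wave observed along a line of slope $1/\eps$. If the slope is rational, any peak has echoes in every time interval. If it is irrational, an isolated peak is possible. Craik \cite{craik} identified phase synchronization of short waves as the cause of the explosions in \cite{bobs}, and this is also the mechanism of the dispersive blow-up of Bona and Saut \cite{bs}. Schr\"odinger waves on oblique lines were studied by Erdo\u{g}an and Shakan \cite{es}, following Berry and Oskolkov. The idea of controlling a trigonometric sum by its values on a small set, through arithmetic properties of its frequencies, belongs to the theory of coherent sets; see Meyer \cite{meyer}.

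Section \ref{sec:solutions} defines solutions and shows that they are unique. Section \ref{sec:asymptotics} gives the spectral asymptotics that we need (Theorem \ref{thm:asym}). In Section \ref{sec:rational} we treat rational $\eps$ by writing the future of a solution as an average of its past (Theorem \ref{thm:rational}). We then estimate wave packets (Section \ref{sec:packets}) and compute the expansion coefficients of some analytic functions (Section \ref{sec:data}). These are combined in Section \ref{sec:explosion} to produce the explosions.

\section{Solutions and eigenfunctions}\label{sec:solutions}

We assume throughout that $0<\eps<2$, and put
\[
\nu=\frac1\eps,\qquad
\ell=\int_0^\pi\frac{\ud\theta}{\sqrt{\sin\theta}}\approx5.2441,\qquad
\kappa=\frac{2\pi^2\eps}{\ell^2},\qquad
T_0=\frac{2\pi}{\kappa}=\frac{\ell^2}{\pi\eps}.
\]
Positive constants $C$ and $c$ may depend on $\eps$ and other fixed data, and may change from line to line. We write $\dist{x}$ for the distance from $x$ to $\setZ$. We put $X_p=L^p(\setT)$ for $2\le p<\infty$ and $X_\infty=C(\setT)$.

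\begin{definition}
Let $X$ be a Banach space continuously embedded in $L^2(\setT)$. An \emph{$X$-solution} on an interval $I$ is a function $u\in C(I;X)$ that satisfies \eqref{eq:bos} in the sense of distributions on $\setT\times\operatorname{int}I$.
\end{definition}

We use the following known facts.
\begin{enumerate}
\item[(F1)] $\Dom(H)=\{f\in W^{1,2}(\setT):f'\sin\theta\in W^{1,2}(\setT)\}$; see \cite{ckp}.
\item[(F2)] The spectrum of $H$ is $i\Lambda$, where $\Lambda\subset\setR$ is discrete, and it consists of eigenvalues. If $\lambda\in\Lambda$ is positive, the corresponding eigenfunctions lie in the closed span of $\{\e^{ij\theta}:j\ge1\}$; see \cite{davies,weir1}.
\item[(F3)] The span of the eigenfunctions is dense in $L^2(\setT)$; see \cite{ckp}, and also \cite{bmr} for the absence of associated functions.
\end{enumerate}

The differential equation $H\phi=i\lambda\phi$ has Frobenius exponents $0,-\nu$ at $\theta=0$ and $0,\nu$ at $\theta=\pm\pi$. Let $\phi(\theta,\lambda)$ be its bounded solution on $(-\pi,\pi)$ with $\phi(0,\lambda)=1$. As in \cite{bmr},
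\[
\phi(\theta,\lambda)=1+i\lambda\int_0^\theta\left\{1-\left(\frac{\tan(s/2)}{\tan(\theta/2)}\right)^{\nu}\right\}\phi(s,\lambda)\ud s .
\]
This is a Volterra equation with bounded kernel, so $\phi$ is continuous on $[-\pi,\pi]\times\setC$ and entire in $\lambda$. Since $\nu>1/2$, the exponents show that $\phi'\in L^2$ and that $\phi'\sin\theta\to0$ at $\pm\pi$. For real $\lambda$ we have $\phi(-\theta,\lambda)=\phi(\theta,-\lambda)=\overline{\phi(\theta,\lambda)}$. Put $D(\lambda)=\phi(\pi,\lambda)$. By (F1), a real $\lambda$ belongs to $\Lambda$ if and only if $D(\lambda)$ is real, as in \cite{blm}. The eigenspace is then spanned by $\phi_\lambda=\phi(\cdot,\lambda)$.

The bilinear form
\[
B(f,g)=\int_{\setT}f(\pi-\theta)g(\theta)\ud\theta
\]
is symmetric and non-degenerate on $L^2(\setT)$. Integration by parts gives $B(Hf,g)=B(f,Hg)$ on $C^2(\setT)$, and hence on $\Dom(H)$. Thus $B(\phi_\lambda,\phi_\mu)=0$ for $\lambda\ne\mu$, and (F3) forces $B(\phi_\lambda,\phi_\lambda)\neq0$. We define the \emph{coefficients} of $f\in L^2(\setT)$ by
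\[
c_\lambda(f)=B(f,\phi_\lambda)/B(\phi_\lambda,\phi_\lambda),\qquad\lambda\in\Lambda.
\]

\begin{lemma}\label{lem:unique}
A function in $L^2(\setT)$ is determined by its coefficients. If $u$ is an $X$-solution on $I$, then $\e^{-i\lambda t}c_\lambda(u(t))$ is constant on $I$ for every $\lambda\in\Lambda$. In particular, $u$ is determined by its value at one time.
\end{lemma}
\begin{proof}
The first statement follows from (F3). For smooth $g$ the equation gives
\[
B(u(t),g)-B(u(t_0),g)=\int_{t_0}^tB(u(s),Hg)\ud s.
\]
This extends by closure to $g\in\Dom(H)$, and we take $g=\phi_\lambda$.
\end{proof}

\begin{lemma}\label{lem:norming}
If $\lambda\in\Lambda$ then $B(\phi_\lambda,\phi_\lambda)=2\im D'(\lambda)$.
\end{lemma}
\begin{proof}
Put $f(\theta)=\phi(\theta,\mu)$ and $g(\theta)=\phi(\pi-\theta,\lambda)$. On $(0,\pi)$,
\[
\{\eps\sin\theta\,(f'g-fg')+fg\}'=i(\mu-\lambda)fg,
\]
so $D(\mu)-D(\lambda)=i(\mu-\lambda)\int_0^\pi fg$. Letting $\mu\to\lambda$, we see that $(0,\pi)$ contributes $-iD'(\lambda)$ to $B(\phi_\lambda,\phi_\lambda)$. The interval $(-\pi,0)$ contributes the complex conjugate.
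\end{proof}

\section{Spectral asymptotics}\label{sec:asymptotics}

The next lemma is a Bessel approximation of the kind treated in \cite[Chapter 12]{olver}. For $\re s\ge0$ put
\[
\cI(s)=\sqrt{2\pi s}\,I_\nu(s),\quad
\cK(s)=\sqrt{2s/\pi}\,K_\nu(s),\quad
\omega_\pm(s)=\Big(\frac{|s|}{1+|s|}\Big)^{\frac12\pm\nu}\e^{\pm\re s}.
\]
Then $\cI'\cK-\cI\cK'=2$, $|\cI|\le C\omega_+$ and $|\cK|\le C\omega_-$. The first derivatives obey the same bounds with an extra factor $1+|s|^{-1}$. As $s\to\infty$ in the sector $|\arg s|\le\pi/3$, each of $\cI,\cI',\cI''$ equals $\e^s(1+h_0/s+O(s^{-2}))$, with the same real $h_0$, and each of $\cK,-\cK'$ equals $\e^{-s}(1+O(s^{-1}))$.

\begin{lemma}\label{lem:bessel}
Let $q$ be smooth and even on $[-b,b]$, and put $R(x)=\frac12\int_0^xq$. For $\re k\ge0$ and $|k|$ large, consider the equation
\begin{equation}\label{eq:liouville}
Y''=\{k^2+(\nu^2-\tfrac14)x^{-2}+q(x)\}Y,\qquad0<x\le b.
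\end{equation}
\begin{enumerate}
\item[(i)] The solution with $Y(x)\sim\cI(kx)$ as $x\to0$ satisfies
\begin{align*}
Y(x)&=\cI(kx)+k^{-1}R(x)\cI'(kx)+O(|k|^{-2}\omega_+(kx)),\\
Y'(x)&=k\cI'(kx)+R(x)\cI''(kx)+O(|k|^{-1}\omega_+(kx)).
\end{align*}
The first estimate is uniform on $(0,b]$, and the second on its compact subsets.
\item[(ii)] Suppose that $|\arg k|\le\pi/3$ and that both $Y(b)$ and $-Y'(b)/k$ equal $\e^{-kb}(1+O(k^{-1}))$. Then $Y(x)=\cK(kx)+O(|k|^{-1}\omega_-(kx))$ uniformly on $(0,b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
When $q=0$, the kernel in the variation of constants formula is
\[
G(x,x')=(2k)^{-1}\{\cI(kx)\cK(kx')-\cK(kx)\cI(kx')\}.
\]
Along a ray, $\omega_+$ increases and $\omega_-$ decreases, and $\omega_+\omega_-\le1$. Hence
\begin{equation}\label{eq:green}
|G(x,x')|\,\omega_\pm(kx')\le C|k|^{-1}\omega_\pm(kx)\qquad\text{if }\pm(x-x')\ge0.
\end{equation}
If $|kx|\ge1$, the same holds for $\partial_xG$ without the factor $|k|^{-1}$.

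(i) Put $y(x)=\cI(kx)$ and $Y_0=y+k^{-2}Ry'$. Substituting $Y_0$ in \eqref{eq:liouville} and subtracting the right side from the left leaves
\[
E_0=k^{-2}\{(R''-qR)y'+2(\nu^2-\tfrac14)x^{-1}(R/x)'y\}.
\]
Since $R$ is odd, $R''-qR$ and $(R/x)'$ are $O(x)$. Therefore $|E_0|\le C|k|^{-1}\omega_+(kx)$. By \eqref{eq:green} and iteration, the equation
\[
E(x)=\int_0^xG(x,x')(qE-E_0)(x')\ud x'
\]
has a solution $E=O(|k|^{-2}\omega_+)$, and $E'=O(|k|^{-1}\omega_+)$ for $|kx|\ge1$. Now $Y_0+E$ solves \eqref{eq:liouville}, and its ratio to $y$ tends to $1+O(k^{-2})$ as $x\to0$. Dividing by this limit proves (i).

(ii) The solution for $q=0$ with the same data at $b$ is
\[
(1+O(k^{-1}))\cK(kx)+O(k^{-1}\e^{-2kb})\cI(kx)=\cK(kx)+O(|k|^{-1}\omega_-(kx)).
\]
It differs from $Y$ by $\int_x^bG(x,x')(qY)(x')\ud x'$, and \eqref{eq:green} gives the result.
\end{proof}

The eigenfunctions will be described by
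\[
\Phi(y)=F\big(2\sqrt{-i\nu y}\,\big),\qquad F(s)=\frac{2}{\Gamma(\nu)}\Big(\frac s2\Big)^{\nu}K_\nu(s),
\]
where $y\in\setR$ and we take the principal square root. Note that $\Phi(0)=1$ and $\Phi(-y)=\overline{\Phi(y)}$. We have $|F(s)|\le C\e^{-c|s|}$ for $|\arg s|\le\pi/3$, so Cauchy's estimates give
\begin{equation}\label{eq:Phi}
|(y\partial_y)^j\Phi(y)|\le C\e^{-c|y|^{1/2}},\qquad j=0,1,2.
\end{equation}

\begin{theorem}\label{thm:asym}
All but finitely many positive points of $\Lambda$ can be labelled $\lambda_n$, $n\ge n_0\ge1$, in such a way that, for some real $\kappa_0$,
\begin{equation}\label{eq:eig}
\lambda_n=\kappa(n^2+\nu n)+\kappa_0+O(n^{-1}).
\end{equation}
Put $\phi_n=\phi_{\lambda_n}$ and $\psi_n=\phi_n/\phi_n(\pi)$. Then
\begin{gather}
B(\psi_n,\phi_n)=\frac{\pi}{\kappa n}\,(1+O(n^{-1})),\label{eq:Bn}\\
|\psi_n(\pi+y)-\Phi(\kappa n^2y)|\le Cn^{-1}\e^{-cn|y|^{1/2}}\qquad(|y|\le\pi).\label{eq:profile}
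\end{gather}
In particular, $\norm{\psi_n}_p\le Cn^{-2/p}$.
\end{theorem}
\begin{proof}
For $0<\theta<\pi$ put
\[
x=\int_0^\theta\frac{\ud s}{\sqrt{\sin s}},\qquad
M(x)=(\sin\theta)^{1/4}\big(\tan\tfrac\theta2\big)^{\nu/2},\qquad
k=\e^{i\pi/4}\sqrt{\nu\lambda},
\]
where $|\arg\lambda|\le\pi/6$. Then $Y=M\phi$ satisfies $Y''=(k^2+Q)Y$ on $(0,\ell)$, with $Q=M''/M$. Near $x=0$, the angle $\theta=x^2/4+O(x^6)$ is an even analytic function of $x$, and $M$ is $x^{\nu+1/2}$ times a positive even analytic function. The equation therefore has the form \eqref{eq:liouville} on $(0,\ell/2]$. Lemma \ref{lem:bessel}(i) gives
\begin{equation}\label{eq:mid}
\begin{aligned}
Y(\ell/2)&=C_1k^{-\nu-1/2}\e^{k\ell/2}(1+h_1/k+O(k^{-2})),\\
Y'(\ell/2)&=kY(\ell/2)(1+O(k^{-2})),
\end{aligned}
\end{equation}
with $C_1>0$ and $h_1$ real.

Since $(\tan\frac\theta2)^{-\nu}$ solves $H\phi=0$, the function $M(\ell-x)=M(x)(\tan\frac\theta2)^{-\nu}$ solves $Y''=QY$. Hence $Q(\ell-x)=Q(x)$, and $\tilde Y(x)=Y(\ell-x)$ satisfies the same equation as $Y$. With $\tilde\phi(\theta)=\phi(\pi-\theta)$, their Wronskian is
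\[
Y'\tilde Y-Y\tilde Y'=\sin\theta\,(\phi'\tilde\phi-\phi\tilde\phi')+\nu\phi\tilde\phi .
\]
Evaluating this constant at $\theta=\pi/2$ and as $\theta\to\pi$, we obtain
\[
D(\lambda)=2\eps Y(\ell/2)Y'(\ell/2)=2\eps C_1^2k^{-2\nu}\e^{k\ell}(1+2h_1/k+O(k^{-2})).
\]
For large positive $\lambda$, a continuous argument $\Theta$ of $D$ therefore satisfies
\begin{align*}
\Theta(\lambda)&=\pi\sqrt{\lambda/\kappa}-\pi\nu/2+h_2\lambda^{-1/2}+O(\lambda^{-1}),\\
\Theta'(\lambda)&=\frac{\pi}{2\sqrt{\kappa\lambda}}\,(1+O(\lambda^{-1})).
\end{align*}
The second formula follows from Cauchy's estimate for $\log D$ in the sector. The large points of $\Lambda$ are thus the unique solutions $\lambda_n$ of $\Theta(\lambda)=n\pi$. They satisfy $\sqrt{\lambda_n/\kappa}=n+\nu/2+h_3/n+O(n^{-2})$, which gives \eqref{eq:eig}. Since $D(\lambda_n)$ is real, Lemma \ref{lem:norming} gives $B(\psi_n,\phi_n)=2\Theta'(\lambda_n)$, and \eqref{eq:Bn} follows.

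By conjugation it suffices to prove \eqref{eq:profile} for $\theta=\pi+y\in[0,\pi]$. If $\theta\le\pi/2$, Lemma \ref{lem:bessel}(i) gives $|\phi_n(\theta)|\le C\e^{\ell\re k/2}$. Both terms on the left of \eqref{eq:profile} are then $O(\e^{-cn})$.

If $\theta\ge\pi/2$, put $\xi=\ell-x=2|y|^{1/2}(1+O(y^2))$. By \eqref{eq:mid}, Lemma \ref{lem:bessel}(ii) applies to a multiple of $\tilde Y(\xi)$. Also $1/M(\ell-\xi)$ is a multiple of $\xi^{\nu-1/2}(1+O(\xi^2))$. Hence $\phi_n(\theta)$ is a multiple of
\[
(1+O(\xi^2))\{F(k\xi)+O(n^{-1}\e^{-cn\xi})\}.
\]
Normalizing at $\xi=0$, we get $\psi_n(\theta)=F(k\xi)+O(n^{-1}\e^{-cn\xi})$. Finally $F(k\xi)=\Phi(-\lambda_n\xi^2/4)$, and $-\lambda_n\xi^2/4$ is $\kappa n^2y$ times a factor $1+O(n^{-1}+y^2)$ that is bounded away from zero. We conclude by \eqref{eq:Phi} with $j=1$.
\end{proof}

\begin{remark}
For $\eps=1$, the eigenvalues computed in \cite[Table 2]{davies} give $\kappa(n+\frac12)^2-\lambda_n=0.1708,\ 0.1710,\ 0.1711$ for $n=3,4,5$. This agrees with \eqref{eq:eig}.
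\end{remark}

\section{The rational case}\label{sec:rational}

We use the following extension of Ingham's inequality \cite{kahane,haraux}. If the gaps in a discrete set $\Lambda\subset\setR$ tend to infinity, then $\{\e^{i\lambda s}\}_{\lambda\in\Lambda}$ is a Riesz basis of its closed span in $L^2(0,\delta)$, for every $\delta>0$. Consequently every sequence in $l^2(\Lambda)$ has the form $\int_0^\delta\e^{i\lambda s}g(s)\ud s$ with $g\in L^2(0,\delta)$. By \eqref{eq:eig} this applies to our set $\Lambda$.

\begin{lemma}\label{lem:measure}
Let $\eps$ be rational, $\delta>0$ and $\tau\in\setR$. Then there is a finite complex measure $\sigma_\tau$ on $[0,\delta]$ such that
\[
\int\e^{i\lambda s}\ud\sigma_\tau(s)=\e^{i\lambda\tau}\qquad\text{for all }\lambda\in\Lambda.
\]
\end{lemma}
\begin{proof}
Write $\nu=a/b$ with $a,b\in\setN$, and put $\mu_n=\kappa(bn^2+an)/b+\kappa_0$. Completing the square shows that $bn^2+an$ takes $(l+1)/2\le2l/3$ values modulo any odd prime $l$ that does not divide $b$. Let $L$ be a product of $j$ distinct such primes. Then $bn^2+an$ takes at most $(2/3)^jL$ values modulo $L$.

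Put $h=2\pi b/(\kappa L)$. The numbers $\e^{\pm ih\mu_n}$ take $J\le2(2/3)^jL$ distinct values, so $Jh\le4\pi b\kappa^{-1}(2/3)^j$. We choose $j$ so that $Jh\le\delta$. Write $\tau=s_0+mh$ with $0\le s_0<h$ and $m\in\setZ$. By Lagrange interpolation there are numbers $z_0,\dots,z_{J-1}$ such that $\sum_lz_l\zeta^l=\zeta^m$ whenever $\zeta$ is one of these $J$ values. Let $\sigma$ be the measure with mass $z_l$ at $s_0+lh\in[0,\delta]$. Then
\[
\int\e^{\pm i\mu_ns}\ud\sigma(s)=\e^{\pm i\mu_n\tau}\qquad\text{for all }n.
\]
Since $\lambda_n-\mu_n=O(n^{-1})$, the sequence $\e^{i\lambda\tau}-\int\e^{i\lambda s}\ud\sigma(s)$ lies in $l^2(\Lambda)$. We write it as $\int_0^\delta\e^{i\lambda s}g(s)\ud s$ and put $\sigma_\tau=\sigma+g\ud s$.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $\eps$ be rational and let $X$ be a Banach space continuously embedded in $L^2(\setT)$. Then every $X$-solution on an interval of positive length extends to an $X$-solution on $\setR$.
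\end{theorem}
\begin{proof}
We may assume that the interval contains $[0,2\delta]$. For $\tau\in\setR$ define
\[
u_\tau(t)=\int u(t-\tau+s)\ud\sigma_\tau(s),\qquad\tau\le t\le\tau+\delta.
\]
This is a superposition of translates of $u$, so it is an $X$-solution. By Lemmas \ref{lem:unique} and \ref{lem:measure}, $c_\lambda(u_\tau(t))=\e^{i\lambda t}c_\lambda(u(0))$ for every $\lambda$. The functions $u_\tau$ therefore agree with each other and with $u$ wherever their domains overlap.
\end{proof}

\section{Wave packets}\label{sec:packets}

For $N>0$ define
\[
\Delta(N)=\sup_{a\in\setN}\,(a+N\dist{a\nu})^{-1/2}.
\]
Then $(1+N)^{-1/2}\le\Delta(N)\le1$. If $\nu$ is irrational, then $\Delta(N)\to0$ as $N\to\infty$.

\begin{definition}
The number $\nu$ is of \emph{type $d$}, where $d\ge1$, if $\dist{a\nu}\ge ca^{-d}$ for all $a\in\setN$.
\end{definition}

Quadratic irrationals are of type $1$. Almost every number, and by Roth's theorem every irrational algebraic number, is of type $d$ for all $d>1$. If $\nu$ is of type $d$, then $a+cNa^{-d}\ge c'N^{1/(d+1)}$ for all $a$, so
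\begin{equation}\label{eq:type}
\Delta(N)\le CN^{-1/(2d+2)}.
\end{equation}

The next proof is the classical major arc argument for Weyl sums (compare \cite{bourgain}), with the linear term retained.

\begin{lemma}\label{lem:weyl}
Let $W\in C^2(\setR)$ be supported in $[\frac12,2]$. For $N\ge1$ and $|s|\le S$,
\[
\Big|\frac1N\sum_nW\Big(\frac nN\Big)\e^{2\pi is(n^2+\nu n)}\Big|
\le C_S\norm{W}_{C^2}\{\Delta(N)+(1+N^2|s|)^{-1/2}\}.
\]
\end{lemma}
\begin{proof}
Assume that $\norm{W}_{C^2}\le1$. By Dirichlet's theorem there are coprime integers $a,q$ with $1\le q\le N$ and $|qs-a|\le1/N$. We expand
\[
\e^{2\pi ian^2/q}=\sum_{j\bmod q}G_j\e^{-2\pi ijn/q},
\]
where the normalized Gauss sums satisfy $|G_j|\le(2/q)^{1/2}$. By Poisson summation, the expression to be estimated is $\sum_{j\in\setZ}G_jI_j$, where
\[
I_j=\int W(z)\e^{2\pi i(\eta z^2+\xi_jz)}\ud z,\quad
\eta=N^2\Big(s-\frac aq\Big),\quad\xi_j=N\Big(\nu s-\frac jq\Big).
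\]
If $|\xi_j|\ge8|\eta|$, two integrations by parts give $|I_j|\le C(1+|\xi_j|)^{-2}$. Otherwise van der Corput's lemma gives $|I_j|\le C(1+|\eta|)^{-1/2}$. In both cases $|I_j|\le C(1+|\eta|+|\xi_j|)^{-1/2}$.

Since $|\eta|\le N/q$, the indices with $|\xi_j|>8N/q$ contribute at most $C(q/N)^2$ to $\sum|I_j|$. There are at most $17$ other indices, and $\min|\xi_j|=N\dist{q\nu s}/q\le N/q$. Hence
\[
\sum_j|G_jI_j|\le C\,(q+N^2|qs-a|+N\dist{q\nu s})^{-1/2}.
\]
If $a=0$ then $q=1$, and this is at most $C(1+N^2|s|)^{-1/2}$. If $a\ne0$ then $|a|\le(S+1)q$ and $N\dist{a\nu}\le N\dist{q\nu s}+\nu$, so it is at most $C_S\Delta(N)$.
\end{proof}

Given $W\in C_c^\infty(\frac12,2)$ and $N>0$, we define the wave packet
\[
v_N(\theta,t)=\frac1N\sum_{n\ge n_0}W\Big(\frac nN\Big)\e^{i\lambda_nt}\psi_n(\theta).
\]
It is a finite sum of normal modes, and it vanishes if $N\le1/2$.

\begin{lemma}\label{lem:packet}
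For $|y|\le\pi$ and $|t|\le S$,
\begin{equation}\label{eq:packet}
|v_N(\pi+y,t)|\le C_S\{\Delta(N)+(1+N^2|t|)^{-1/2}\}\,\e^{-cN|y|^{1/2}}.
\end{equation}
Consequently
\begin{equation}\label{eq:packetp}
N^{2/p}\norm{v_N(t)}_p\le C_S\{\Delta(N)+(1+N^2|t|)^{-1/2}\}.
\end{equation}
Moreover, as $N\to\infty$, locally uniformly in $(y,t)\in\setR^2$,
\begin{equation}\label{eq:limit}
v_N(\pi+N^{-2}y,N^{-2}t)\to\int W(s)\,\e^{i\kappa s^2t}\,\Phi(\kappa s^2y)\ud s.
\end{equation}
\end{lemma}
\begin{proof}
The bound is trivial for $N<2n_0$. For larger $N$, Theorem \ref{thm:asym} gives
\[
v_N(\pi+y,t)=\frac{\e^{i\kappa_0t}}{N}\sum_nW_y\Big(\frac nN\Big)\e^{i\kappa t(n^2+\nu n)}+O(N^{-1}\e^{-cN|y|^{1/2}}),
\]
where $W_y(s)=W(s)\Phi(\kappa N^2s^2y)$. By \eqref{eq:Phi}, $\norm{W_y}_{C^2}\le C\e^{-cN|y|^{1/2}}$. Lemma \ref{lem:weyl} and the bound $N^{-1}\le C\Delta(N)$ now prove \eqref{eq:packet}. After the rescaling in \eqref{eq:limit}, the same formula is a Riemann sum for the stated integral, up to an error $O(N^{-1})$.
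\end{proof}

\section{Analytic initial data}\label{sec:data}

In this section $\eps$ is irrational, $m\in\setN$ and $T=mT_0$. We put
\[
x(\rho)=\int_\rho^1\frac{\ud s}{\sqrt{s(1-s^2)}},
\]
which maps $(0,1)$ onto $(0,\ell/2)$. We define $r\in(0,1)$ and $x_r$ by
\begin{equation}\label{eq:r}
x_r=x(r)=\ell\,\dist{m/\eps}.
\end{equation}
As $m$ varies, these values of $r$ are dense in $(0,1)$. By \eqref{eq:eig}, the number $K=K_n=\sqrt{2\nu\lambda_n}$ equals $(2\pi/\ell)(n+\nu/2)+O(n^{-1})$. The purpose of \eqref{eq:r} is to ensure that
\begin{equation}\label{eq:phase}
K_nx_r\equiv\pm\lambda_nT+\alpha_1+O(n^{-1})\pmod{2\pi},
\end{equation}
where the sign and the real constant $\alpha_1$ do not depend on $n$. Indeed $K_nx_r$ and $\lambda_nT$ differ from $2\pi n\dist{m\nu}$ and $2\pi m(n^2+\nu n)$, respectively, by a constant plus $O(n^{-1})$.

We follow Weir \cite{weir1} in continuing the eigenfunctions into the unit disc. By (F2), $\phi_n(\theta)=\chi_n(\e^{i\theta})$, where $\chi_n$ is holomorphic in the disc and continuous on its closure. On $(0,1)$ the eigenvalue equation becomes
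\begin{equation}\label{eq:sl}
(P\chi_n')'=-K^2w\chi_n,\quad
P=(1-\rho^2)\Big(\frac{1-\rho}{1+\rho}\Big)^\nu,\quad
w=\frac1\rho\Big(\frac{1-\rho}{1+\rho}\Big)^\nu.
\end{equation}
The exponents at $\rho=1$ are $0$ and $-\nu$. Thus $\chi_n$ is the unique solution that is bounded there with $\chi_n(1)=1$, and in particular it is real on $(0,1)$.

\begin{lemma}\label{lem:pairing}
Let $h$ be a real tempered distribution on $\setR$. Suppose that its Fourier transform $\hat h(\xi)=\int h(x)\e^{i\xi x}\ud x$ is locally integrable, and satisfies $|\hat h(\xi)|+\xi|\hat h'(\xi)|\le C\xi^\sigma$ for $\xi\ge1$. Let $g\in C_c^\infty(0,\ell/2)$ be real, with $g(x_r)>0$. Then
\begin{multline*}
\int h(x-x_r)g(x)\chi_n(\rho(x))\ud x\\
=C_2K^{-\nu-1/2}\re\{\e^{i(Kx_r-\alpha_0)}\hat h(K)\}+O(n^{\sigma-\nu-3/2}),
\end{multline*}
where $\alpha_0=\pi\nu/2+\pi/4$, and $C_2>0$ depends on neither $h$ nor $n$. Also
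\begin{equation}\label{eq:sonine}
|P(\rho)\chi_n'(\rho)|\le CK^{1/2-\nu}\rho^{-1/2}\qquad(0<\rho\le r).
\end{equation}
\end{lemma}
\begin{proof}
Put $M_1=(Pw)^{1/4}$. As a function of $x$, $Y=M_1\chi_n$ satisfies $Y''=(-K^2+M_1''/M_1)Y$. Near $x=0$, the function $1-\rho=x^2/2+O(x^4)$ is even and analytic, and $M_1$ is $x^{\nu+1/2}$ times a positive even analytic function. We may therefore apply Lemma \ref{lem:bessel}(i) with $k=iK$ and any $b<\ell/2$. The asymptotics of the Bessel function $J_\nu$ then give
\begin{align*}
Y&=C_3K^{-\nu-1/2}\{\cos(Kx-\alpha_0)+O(K^{-1})\},\\
Y'&=-C_3K^{-\nu+1/2}\{\sin(Kx-\alpha_0)+O(K^{-1})\},
\end{align*}
locally uniformly on $(0,\ell/2)$, with $C_3>0$.

Let $J\subset(0,\ell/2)$ be a compact interval containing the support of $g$. The Liouville--Green expansion \cite[Chapter 10]{olver} provides a solution of the form $\e^{iKx}(1+O(K^{-1}))$, where the error estimate holds in $C^j(J)$ for every $j$. Comparing Cauchy data at $x_r$, we find that
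\[
Y=C_3K^{-\nu-1/2}\re\{\e^{i(Kx-\alpha_0)}A_n(x)\},\qquad A_n=1+O(n^{-1})\text{ in each }C^j(J).
\]
The functions $G_n(x)=(gA_n/M_1)(x_r+x)$ are bounded in $C_c^\infty(\setR)$. Hence $G_n(x)=\int\check G_n(\eta)\e^{i\eta x}\ud\eta$, where $\check G_n$ decays rapidly, uniformly in $n$. Splitting the next integral at $|\eta|=K/2$, we obtain
\[
\int h(x)\e^{iKx}G_n(x)\ud x=\int\hat h(K+\eta)\check G_n(\eta)\ud\eta=G_n(0)\hat h(K)+O(K^{\sigma-1}).
\]
Since $G_n(0)=(g/M_1)(x_r)+O(n^{-1})$, the first assertion follows.

For the second we use Sonine's function $E=K^2\chi_n^2+(P\chi_n')^2/(Pw)$. By \eqref{eq:sl}, $E'=(P\chi_n')^2(1/(Pw))'$, which is non-negative because $Pw$ decreases. The asymptotics above give $E(r)\le CK^{1-2\nu}$. Since $Pw\le1/\rho$, we obtain \eqref{eq:sonine}.
\end{proof}

We write $a_n(f)=B(f,\phi_n)/B(\psi_n,\phi_n)$, so that $a_n(f)\psi_n=c_{\lambda_n}(f)\phi_n$.

\begin{theorem}\label{thm:coeff}
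\begin{enumerate}
\item[(i)] Let $b$ be a real $C^1$ function on $[1,\infty)$ with $|b(\xi)|+\xi|b'(\xi)|\le C\xi^\sigma$. Then there is a real-analytic $f:\setT\to\setR$ such that
\[
a_n(f)=2b(n)\cos(\lambda_nT)+O(n^{\sigma-1}).
\]
\item[(ii)] Let $\beta>1/2$ and $f(\theta)=(1+2r\cos\theta+r^2)^{-\beta}$. Then there is a complex constant $A\ne0$ such that
\[
a_n(f)=n^{\beta-\nu-1/2}\{A\e^{-i\lambda_nT}+\bar A\e^{i\lambda_nT}+O(n^{-1/2})\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix $g$ as in Lemma \ref{lem:pairing} and $z\in\setC$. Choose $h$ so that $\hat h$ is $C^1$, $\hat h(-\xi)=\overline{\hat h(\xi)}$, and $\hat h(\xi)=z\xi^{\nu-1/2}b(\ell\xi/2\pi)$ for large positive $\xi$. Define
\[
f(\theta)=\int h(x-x_r)g(x)\Pi_{\rho(x)}(\theta)\ud x,\qquad
\Pi_\rho(\theta)=\frac{1-\rho^2}{2\pi(1+2\rho\cos\theta+\rho^2)}.
\]
This function is real, and it is analytic because $\rho$ stays in a compact subset of $(0,1)$. Poisson's formula gives $B(\Pi_\rho,\phi_n)=\chi_n(\rho)$. Since $\ell K/2\pi=n+O(1)$, Lemma \ref{lem:pairing} and \eqref{eq:Bn} yield
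\[
a_n(f)=C_4b(n)\re\{z\e^{i(Kx_r-\alpha_0)}\}+O(n^{\sigma-1}),
\]
where $C_4>0$ does not depend on $z$. By \eqref{eq:phase}, the choice $z=2C_4^{-1}\e^{i(\alpha_0-\alpha_1)}$ gives the result.

(ii) Let $h_\beta(x)=x_+^{-\beta}/\Gamma(1-\beta)$. This distribution is entire in $\beta$, and $\hat h_\beta(\xi)=(0-i\xi)^{\beta-1}$. If $G(z)=\sum G_jz^j$ is holomorphic in the disc and continuous on its closure, then
\begin{align*}
\frac1{2\pi}\int_{\setT}(1-r\e^{-i\theta})^{-\beta}G(\e^{i\theta})\ud\theta
&=\sum_j\frac{\Gamma(\beta+j)}{\Gamma(\beta)\,j!}\,r^jG_j\\
&=\frac1{\Gamma(\beta)}\int_0^1h_\beta(r-\rho)\rho^{\beta-1}G(\rho)\ud\rho.
\end{align*}
The last step is the beta integral for $0<\beta<1$, and it follows for all $\beta>0$ by analytic continuation. Since $f(\pi-\theta)=|1-r\e^{i\theta}|^{-2\beta}$, we obtain
\[
B(f,\phi_n)=\frac{2\pi}{\Gamma(\beta)}\int_0^1h_\beta(r-\rho)\rho^{\beta-1}(1-r\rho)^{-\beta}\chi_n(\rho)\ud\rho.
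\]
We split this integral using a cut-off function in $C_c^\infty(0,1)$ that equals $1$ near $r$.

In the part near $r$, we note that $r-\rho$ is $x-x_r$ times a positive smooth function. That part therefore has the form treated in Lemma \ref{lem:pairing}, with $h=h_\beta$ and $\sigma=\beta-1$. It equals
\[
C_5K^{\beta-\nu-3/2}\{\cos(Kx_r-\alpha_0-\tfrac\pi2(\beta-1))+O(n^{-1})\},\qquad C_5>0.
\]
The other part has the form $\int_0^rg_0w\chi_n\ud\rho$, where $g_0$ is $\rho^\beta$ times a smooth function on $[0,r]$ that vanishes near $r$. By \eqref{eq:sl} it equals $K^{-2}\int_0^rg_0'P\chi_n'\ud\rho$. Since $\beta>1/2$, \eqref{eq:sonine} shows that this is $O(K^{-\nu-3/2})$, which is smaller than the amplitude of the first part by a factor $K^{-\beta}$. We now divide by \eqref{eq:Bn} and use \eqref{eq:phase}.
\end{proof}

\section{Explosion of solutions}\label{sec:explosion}

We first explain how the two preceding sections fit together.

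\begin{lemma}\label{lem:assemble}
Let $T>0$ and $2\le p\le\infty$. Let $Z$ be an $X_p$-solution on each of the half-lines $\pm t>0$. Suppose that $a_n(Z(t))=b(n)\e^{i\lambda_nt}$ for $n\ge n_0$, and that the other coefficients of $Z(t)$ vanish. Let $f\in L^2(\setT)$ be real, and suppose that, for some $A\in\setC$ and $\eta>0$,
\[
a_n(f)=b(n)\{A\e^{-i\lambda_nT}+\bar A\e^{i\lambda_nT}\}+e_n,\qquad e_n=O(n^{2/p-1-\eta}).
\]
Then $f$ is the initial value of a real $X_p$-solution $u$ on $[0,T)$, and $u(t)-2\re\{AZ(t-T)\}$ is bounded in $X_p$ on $[0,T)$.
\end{lemma}
\begin{proof}
Let $\Lambda_0=\Lambda\setminus\{\pm\lambda_n:n\ge n_0\}$, which is a finite symmetric set. Define
\begin{multline*}
u(t)=2\re\Big\{AZ(t-T)+\bar AZ(t+T)+\sum_{n\ge n_0}e_n\e^{i\lambda_nt}\psi_n\Big\}\\
+\sum_{\lambda\in\Lambda_0}c_\lambda(f)\e^{i\lambda t}\phi_\lambda.
\end{multline*}
The series converges absolutely in $X_p$, since $\norm{\psi_n}_p\le Cn^{-2/p}$. As \eqref{eq:bos} has real coefficients, $u$ is an $X_p$-solution on $(-T,T)$. Every term except the first is continuous on $[0,T]$. Since $c_{-\lambda}(f)=\overline{c_\lambda(f)}$, the function $u$ is real, and $u(0)$ has the same coefficients as $f$. Hence $u(0)=f$ by Lemma \ref{lem:unique}.
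\end{proof}

\begin{theorem}\label{thm:explicit}
Let $0<\eps<1$ and suppose that $1/\eps$ is of type $d$. Let $2\le p\le\infty$, $0<\gamma<1/(4d+4)$ and $m\in\setN$. Define $r$ by \eqref{eq:r}, and put
\[
T=\frac{m\ell^2}{\pi\eps},\qquad\beta=\frac1\eps-\frac12+\frac2p+2\gamma.
\]
Then there is a unique $X_p$-solution $u$ on $[0,T)$ with
\[
u(\theta,0)=(1+2r\cos\theta+r^2)^{-\beta}.
\]
There is a non-zero $U\in L^p(\setR)$ such that, as $\tau\to0+$,
\begin{equation}\label{eq:selfsim}
\big\|u(\pi+y,T-\tau)-\tau^{-\gamma-1/p}U(y/\tau)\big\|_{L^p((-\pi,\pi),\mathrm{d}y)}=o(\tau^{-\gamma}).
\end{equation}
In particular $\norm{u(t)}_p\sim\norm{U}_p(T-t)^{-\gamma}$ as $t\to T-$. With $A$ as in Theorem \ref{thm:coeff}(ii) and $\alpha=\gamma+1/p$, the profile is $U=2\re(AV)$, where
\[
V(y)=\int_0^\infty s^{2\alpha-1}\e^{-i\kappa s^2}\Phi(\kappa s^2y)\ud s\qquad(y\ne0).
\]
\end{theorem}
\begin{proof}
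Choose $\omega\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\setZ}\omega(2^{-j}s)=1$ for $s>0$, and form the packets $v_N$ with $W(s)=s^{2\alpha-1}\omega(s)$. For $N_0>0$ put $N_j=2^jN_0$ and
\[
Z(t)=\sum_{j\in\setZ}N_j^{2\alpha}v_{N_j}(t).
\]
The terms with $N_j\le1/2$ vanish. By \eqref{eq:type} and \eqref{eq:packetp}, the others have norm at most
\[
C_SN_j^{2\gamma}\{N_j^{-1/(2d+2)}+(1+N_j^2|t|)^{-1/2}\}\qquad(|t|\le S).
\]
Since $2\gamma<1/(2d+2)$, the series converges in $X_p$, locally uniformly for $t\ne0$. Its coefficients are $a_n(Z(t))=n^{2\alpha-1}\e^{i\lambda_nt}$, so by Lemma \ref{lem:unique} the sum does not depend on $N_0$.

We have $\beta>1/2$ and $\beta-\nu-1/2=2\alpha-1$. By Theorem \ref{thm:coeff}(ii), Lemma \ref{lem:assemble} applies with $b(n)=n^{2\alpha-1}$ and $\eta=1/2-2\gamma$. This gives the solution $u$, which is unique by Lemma \ref{lem:unique}.

Now let $0<\tau\le1$ and take $N_0=\tau^{-1/2}$. Then
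\[
\tau^\alpha Z(\pi+\tau y,-\tau)=\sum_{j\in\setZ}4^{j\alpha}v_{N_j}(\pi+\tau y,-\tau),
\]
where we extend both sides by zero for $|y|>\pi/\tau$. By \eqref{eq:limit}, the $j$th term converges locally uniformly, as $\tau\to0$, to
\[
\int_0^\infty\omega(2^{-j}s)s^{2\alpha-1}\e^{-i\kappa s^2}\Phi(\kappa s^2y)\ud s.
\]
Since $N_j\ge2^j$, \eqref{eq:type} and \eqref{eq:packet} show that the $j$th term is bounded by
\[
C4^{j\alpha}\min\{1,2^{-j/(2d+2)}\}\,\e^{-c2^j|y|^{1/2}},
\]
uniformly in $\tau$. Each term therefore converges in $L^p(\setR)$. The $L^p$ norms of these bounds are $C4^{j\gamma}\min\{1,2^{-j/(2d+2)}\}$, which are summable over $\setZ$. Hence $\tau^\alpha Z(\pi+\tau y,-\tau)\to V(y)$ in $L^p(\setR)$. With Lemma \ref{lem:assemble} this proves \eqref{eq:selfsim}.

It remains to show that $U\ne0$. We rescale $s$, use dominated convergence and rotate the path of integration through $\pm\pi/4$. This gives
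\begin{align*}
\lim_{y\to\pm\infty}|y|^\alpha V(y)
&=\int_0^\infty s^{2\alpha-1}\Phi(\pm\kappa s^2)\ud s\\
&=\e^{\pm i\pi\alpha/2}\int_0^\infty s^{2\alpha-1}F(2\sqrt{\nu\kappa}\,s)\ud s.
\end{align*}
The last integral is positive and $0<\alpha<1$, so the two limits are linearly independent over $\setR$. As $A\ne0$, the function $\re(AV)$ cannot vanish at both ends.
\end{proof}

\begin{remark}
Take $\eps=1/\sqrt2$, $p=\infty$, $m=1$ and $\beta=1$. Then $r\approx0.0506$, and the solution with initial value $(1+2r\cos\theta+r^2)^{-1}$ is continuous until $T\approx12.38$. Its maximum modulus grows like $(T-t)^{-\gamma}$, where $\gamma=(3-2\sqrt2)/4$.
\end{remark}

We finally remove the Diophantine condition and obtain our main result.

\begin{theorem}\label{thm:main}
Let $0<\eps<2$ and $2\le p\le\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] The number $\eps$ is irrational.
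\item[(b)] Some $X_p$-solution on a bounded interval $[0,T)$ does not extend to an $X_p$-solution on $[0,\infty)$.
\item[(c)] For every positive integer multiple $T$ of $\ell^2/(\pi\eps)$ there is a real $X_p$-solution $u$ on $[0,T)$ such that $u(0)$ is real-analytic and $\norm{u(t)}_p\to\infty$ as $t\to T-$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Theorem \ref{thm:rational}. Assume (a), and form the packets $v_N$ with some $W\ge0$ such that $\int W=1$. By \eqref{eq:limit} there is $\eta_0\in(0,1)$ such that, for all large $N$,
\begin{equation}\label{eq:peak}
\re v_N(\pi+y,t)\ge\tfrac12\qquad\text{if }|y|,|t|\le\eta_0N^{-2}.
\end{equation}
Let $E_N=\{\pi+y:\eta_0/2\le N^2y\le\eta_0\}$. We choose large numbers $N_1,N_2,\dots$ inductively so that $N_j\ge4N_{j-1}$ and
\begin{gather}
j!\,\Delta(N_j)\le2^{-j},\label{eq:choice1}\\
j!\,N_j^{2/p}|v_{N_j}(\theta,t)|\le2^{-j}\qquad\text{for }\theta\in\bigcup_{i<j}E_{N_i},\ |t|\le1.\label{eq:choice2}
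\end{gather}
The first condition can be met because $\nu$ is irrational, and the second because of the exponential factor in \eqref{eq:packet}. Put
\[
Z(t)=\sum_{j\ge1}j!\,N_j^{2/p}v_{N_j}(t),\qquad
b(\xi)=\sum_{j\ge1}j!\,N_j^{2/p-1}W(\xi/N_j).
\]
By \eqref{eq:packetp}, \eqref{eq:choice1} and the bound $N^{-1}\le C\Delta(N)$, the series for $Z$ converges in $X_p$, locally uniformly for $t\ne0$. Its coefficients are $a_n(Z(t))=b(n)\e^{i\lambda_nt}$.

Since $\Delta(N)\ge(1+N)^{-1/2}$, \eqref{eq:choice1} implies that $j!\le N_j^{1/2}$. Hence $|b(\xi)|+\xi|b'(\xi)|\le C\xi^{2/p-1/2}$. Theorem \ref{thm:coeff}(i) therefore provides a real-analytic $f$ to which Lemma \ref{lem:assemble} applies, with $A=1$ and $\eta=1/2$. We obtain a real $X_p$-solution $u$ on $[0,T)$ such that $u(0)=f$ and $u(t)-2\re Z(t-T)$ is bounded.

Let $0<|t|\le\eta_0N_j^{-2}$. We estimate $\re Z(t)$ on $E_{N_j}$, using \eqref{eq:peak} for the $j$th term, \eqref{eq:packetp} for the earlier terms and \eqref{eq:choice2} for the later ones. This gives
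\[
\norm{\re Z(t)}_p\ge\tfrac12(\eta_0/2)^{1/p}j!-C\sum_{i<j}i!-1.
\]
The right side tends to infinity with $j$. Hence $\norm{\re Z(t)}_p\to\infty$ as $t\to0$, and $\norm{u(t)}_p\to\infty$ as $t\to T-$.
\end{proof}

\begin{remark}
For every $j\in\setN$, the equivalence of (a) and (b) also holds for strong solutions with values in $X=\Dom(H^j)$, equipped with the graph norm. Theorem \ref{thm:rational} covers this space. For irrational $\eps$, take $u$ from (c) with $p=2$ and subtract its mean, which is constant in time. Since $H$ has a bounded inverse on functions of mean zero \cite{ckp}, we may form $H^{-j}u$. Comparing coefficients shows that this is a solution in $C^j([0,T);L^2)$ whose $j$th time derivative is $u$. Its graph norm tends to infinity.
\end{remark}

\begin{remark}
Our solutions satisfy \eqref{eq:bos} in the sense of distributions, and we do not claim that they are differentiable at $\theta=\pi$. By \eqref{eq:packet} they remain bounded away from that point. The explosion is momentary, since the formula in Lemma \ref{lem:assemble} defines a solution again for $t>T$. We have not shown that the particular approximate solutions in \cite{bobs} are close to exact ones, or that the range of $\gamma$ in Theorem \ref{thm:explicit} is optimal.
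\end{remark}

\begin{thebibliography}{99}
\bibitem{bobs} E. S. Benilov, S. B. G. O'Brien and I. A. Sazonov. A new type of instability: explosive disturbances in a liquid film inside a rotating horizontal cylinder. \emph{J. Fluid Mech.} 497:201--224, 2003.
\bibitem{davies} E. B. Davies. An indefinite convection-diffusion operator. \emph{LMS J. Comput. Math.} 10:288--306, 2007.
\bibitem{weir1} J. Weir. An indefinite convection-diffusion operator with real spectrum. \emph{Appl. Math. Lett.} 22, 2009. arXiv:0711.1371.
\bibitem{weir2} J. Weir. Correspondence of the eigenvalues of a non-self-adjoint operator to those of a self-adjoint operator. \emph{Mathematika} 56, 2010. arXiv:0801.4959.
\bibitem{dw} E. B. Davies and J. Weir. Convergence of eigenvalues for a highly non-self-adjoint differential operator. \emph{Bull. Lond. Math. Soc.} 42, 2010. arXiv:0809.0787.
\bibitem{blm} L. Boulton, M. Levitin and M. Marletta. On a class of non-self-adjoint periodic eigenproblems with boundary and interior singularities. \emph{J. Differential Equations} 249, 2010. arXiv:0801.0172.
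\bibitem{cp} M. Chugunova and D. Pelinovsky. Spectrum of a non-self-adjoint operator associated with the periodic heat equation. \emph{J. Math. Anal. Appl.} 342, 2008. arXiv:math-ph/0702100.
\bibitem{cv} M. Chugunova and H. Volkmer. Spectral analysis of an operator arising in fluid dynamics. \emph{Stud. Appl. Math.} 123, 2009.
\bibitem{ckp} M. Chugunova, I. M. Karabash and S. G. Pyatkov. On the nature of ill-posedness of the forward-backward heat equation. \emph{Integral Equations Operator Theory} 65, 2009. arXiv:0803.2552.
\bibitem{bmr} L. Boulton, M. Marletta and D. Rule. On the stability of a forward-backward heat equation. \emph{Integral Equations Operator Theory} 73, 2012. arXiv:1110.6869.
\bibitem{craik} A. D. D. Craik. On the development of singularities in linear dispersive systems. \emph{J. Fluid Mech.} 538:137--151, 2005.
\bibitem{bs} J. L. Bona and J.-C. Saut. Dispersive blowup of solutions of generalized Korteweg--de Vries equations. \emph{J. Differential Equations} 103:3--57, 1993.
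\bibitem{es} M. B. Erdo\u{g}an and G. Shakan. Fractal solutions of dispersive partial differential equations on the torus. \emph{Selecta Math.} 25, 2019. arXiv:1803.00674.
\bibitem{meyer} Y. Meyer. Trigonometric series with a given spectrum. \emph{Tunis. J. Math.} 2:881--906, 2020.
\bibitem{olver} F. W. J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.
\bibitem{kahane} J.-P. Kahane. Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires. \emph{Ann. Sci. \'Ecole Norm. Sup.} 79:93--150, 1962.
\bibitem{haraux} A. Haraux. S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire. \emph{J. Math. Pures Appl.} 68:457--465, 1989.
\bibitem{bourgain} J. Bourgain. Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. \emph{Geom. Funct. Anal.} 3:107--156, 1993.
\end{thebibliography}

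\end{document}
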